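\documentclass{elsart}
\usepackage{amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Int}{\mathrm{int}\,}
\newcommand{\eps}{\varepsilon}
\begin{document}
\begin{frontmatter}
\title{Convergence sets of derivative dispersion relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The tangent series of the derivative dispersion relations is known to converge on an energy interval only for entire functions of $\ln s$. We determine all sets of energies that can be its set of convergence. For a real-analytic or quasi-analytic imaginary part, the set is empty, one point, an arithmetic progression in $\ln s$, or the whole interval. For smooth functions, and in every non-quasi-analytic Denjoy--Carleman class, it is characterized by three topological conditions. We also show that an arbitrarily small change of the imaginary part makes the series converge at almost every energy, to the dispersion integral or to any other prescribed measurable function.
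\end{abstract}
\end{frontmatter}

\section{Introduction}

Since the 1970s, real parts of high-energy scattering amplitudes have often been computed from derivatives of the imaginary part instead of from a dispersion integral. The central finite-energy result on this method, reviewed by Kol\'a\v{r} and Fischer \cite{KF01}, is a restriction: if the series of derivatives converges at every point of an interval, the imaginary part is an entire function of $\ln s$. Physical amplitudes have thresholds and are not entire. The theorem does not say, however, whether their series can still converge at many energies, or even at almost all. We settle this question here.

Let $F(s)$ be a crossing-even amplitude at fixed momentum transfer. Without pole terms and subtraction constants, its dispersion relation reads
\begin{equation}
\mathrm{Re}\,F(s)=\frac{2s^2}{\pi}\;\mathrm{P}\int_{s_0}^{\infty}
\frac{\mathrm{Im}\,F(s')}{s'(s'^2-s^2)}\,\mathrm{d}s' .
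\label{DR}
\end{equation}
Put $x=\ln s$ and $f(x)=\mathrm{Im}\,F(s)/s$, with $f=0$ below threshold. Then $\mathrm{Re}\,F(s)/s$ equals
\begin{equation}
H[f](x)=\frac{1}{\pi}\int_0^\infty\frac{f(x+t)-f(x-t)}{\sinh t}\,\mathrm{d}t .
\label{H}
\end{equation}
The derivative relation \cite{BKS} replaces $H[f]$ by the tangent series
\begin{eqnarray}
T[f](x)&=&\tan\left(\frac{\pi}{2}\frac{\mathrm{d}}{\mathrm{d}x}\right)f(x)
=\sum_{n=1}^\infty a_n f^{(2n-1)}(x), \label{T}\\
a_n&=&\frac{4}{\pi}\sum_{k=0}^\infty(2k+1)^{-2n}. \nonumber
\end{eqnarray}
For a smooth real function $f$ on an open interval $I$, let $\cC(f)$ be the set of points of $I$ at which (\ref{T}) converges. We ask
\begin{itemize}
\item which sets occur as $\cC(f)$,
\item how large $\cC(f)$ must be to force $f$ to be entire, and
\item what the sum can be when $f$ is not entire.
\end{itemize}
Theorem 1 answers the first two questions completely. Theorem 2 answers the third for convergence almost everywhere. The energy is finite throughout; the limit $s\to\infty$ at fixed order \cite{FK78} is a separate problem, which we do not treat.

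\section{History}

Bronzan, Kane and Sukhatme \cite{BKS} brought the tangent series into hadron phenomenology in 1974. Eichmann and Dronkers \cite{ED} connected its validity with entire functions of $\ln s$, and Heidrich and Kazes \cite{HK} noted its failure between branch points. In 1984 Kol\'a\v{r} and Fischer \cite{KF84} reduced its convergence to that of the plain sum of odd derivatives. In 1985 Vrko\v{c} \cite{Vrkoc} proved that a $C^\infty$ function for which this sum converges throughout an interval is entire.

Later work, notably by \'Avila and Menon \cite{AM} and by Ferreira and Sesma \cite{FS}, added threshold corrections and gave exact formulae for the standard parametrizations. It relies on the convergence theorems just mentioned, and we know of no subsequent strengthening of them.

The closest mathematical work concerns the limit of the full sequence $f^{(n)}(x)$. Boas and Chandrasekharan \cite{BC} treated convergence on an interval, and showed that in a quasi-analytic class convergence at one point implies convergence everywhere; see also Lorch \cite{Lorch}. The one-point statement fails for (\ref{T}), which involves odd derivatives only.

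Several classical ideas are used below. The passage from two reflections to a period comes from the theory of Lidstone interpolation \cite{Wald}. The category argument follows the pattern of Boas \cite{Boas}. The models for our statements are the Hahn--Sierpi\'nski description of convergence sets of sequences of continuous functions \cite{HS}, Zahorski's description of the singular points of a smooth function \cite{Zah}, and Lusin's theorem on primitives \cite{Lusin}.

\section{Convergence sets of the tangent series at finite energy}

The coefficients $a_n$ decrease from $\pi/2$ to $4/\pi$. Abel's test, applied with the factors $a_n$ and $1/a_n$, gives the criterion of \cite{KF84}:
\begin{equation}
x\in\cC(f)\quad\Longleftrightarrow\quad
\sum_{n=0}^\infty f^{(2n+1)}(x)\ \mbox{ converges.}
\label{D}
\end{equation}
Let $\cA$ be the space of real entire functions $h$ for which both $\sum_n h^{(2n)}(0)$ and $\sum_n h^{(2n+1)}(0)$ converge. We also write $f\in\cA$ when $f$ is the restriction of such a function. The known theorem says that $\cC(f)=I$ exactly when $f\in\cA$. Our proof recovers it.

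Regularity will be measured on the Denjoy--Carleman scale. Let $M_0=1\le M_1$, and let $M_n/n!$ be logarithmically convex. The class $C^M(I)$ consists of the smooth real functions that satisfy a bound $|f^{(n)}|\le AB^nM_n$ on each compact subset of $I$. It is called quasi-analytic if its members are determined by their derivatives at one point. By the Denjoy--Carleman theorem \cite{Hor}, this holds if and only if $\sum_n M_{n-1}/M_n=\infty$. The choice $M_n=n!$ gives the real-analytic functions. The Gevrey classes, $M_n=(n!)^\gamma$ with $\gamma>1$, are not quasi-analytic.

Recall that an $F_{\sigma\delta}$ set is a countable intersection of countable unions of closed sets, and that a meagre set is a countable union of nowhere dense sets.

{\bf Theorem 1}: Let $I$ be an open interval, $E\subset I$ and $P=I\setminus\Int E$.

(i) Let $C^M$ be quasi-analytic. Then $E=\cC(f)$ for some $f\in C^M(I)$ if and only if $E$ is empty, a single point, a progression $I\cap(x_*+\ell\ZZ)$ with $\ell>0$, or $I$.

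(ii) Let $C^M$ be non-quasi-analytic. Then $E=\cC(f)$ for some $f\in C^M(I)$ if and only if
\begin{itemize}
\item[(a)] $E$ is an $F_{\sigma\delta}$ set,
\item[(b)] every end point in $I$ of a component of $\Int E$ belongs to $E$, and
\item[(c)] $E\cap P$ is meagre relative to $P$.
\end{itemize}
The same three conditions characterize the convergence sets of $C^\infty(I)$.

In all cases, the functions of the class that realize an admissible set $E$ are dense in $C^\infty(I)$, and $\cC(f)=I$ if and only if $f\in\cA$.

The proof occupies the next section. We first draw two consequences, each of which gives a sharp replacement for the hypothesis of convergence on an interval.

{\bf Corollary 1}: Let $f$ be real-analytic or quasi-analytic on $I$. If (\ref{T}) converges at three distinct points with $(x_3-x_1)/(x_2-x_1)$ irrational, or at infinitely many points of a bounded interval, then $f\in\cA$. Two points never suffice, nor do three points with a rational ratio.

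Indeed, by (i) a set of points forces $f\in\cA$ exactly when it lies in no arithmetic progression.

{\bf Corollary 2}: Let $N\subset I$. Convergence of (\ref{T}) on $I\setminus N$ forces $f\in\cA$ for all $f\in C^\infty(I)$ if and only if $N$ contains no Cantor set.

{\it Proof.} Let $f\notin\cA$ and $E=\cC(f)$. Then $P$ is non-empty, and by (b) it has no isolated points. By (c), $P\setminus E$ contains a dense $G_\delta$ subset of $P$, and hence a Cantor set. Conversely, let $K\subset N$ be a Cantor set, and let $E$ be $I\setminus K$ together with the end points in $I$ of its components. Then $P=K$ and $E\cap P$ is countable, so (a)--(c) hold, while $I\setminus N\subset E\ne I$. $\Box$

Thus countably many exceptional energies are harmless, but a set of measure zero need not be. More strongly, any meagre $F_\sigma$ set of full measure satisfies (a)--(c). A Gevrey function with such a convergence set is nowhere analytic, by Corollary 1, and yet its tangent series converges almost everywhere.

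\section{Proof of the classification}

\subsection{The quasi-analytic case}

{\bf Lemma 1}: The space $\cA$ is invariant under translations, reflections and integration. If $h\in\cA$, then $\cC(h)=\RR$ and $|h^{(k)}(x)|\le C\mathrm{e}^{|x|}$ with $C$ independent of $k$. For $0<\tau<2\pi$, the equation $u(x+\tau)-u(x)=h(x)$ has a solution $u\in\cA$.

{\it Proof.} The members of $\cA$ are exactly the functions
\begin{equation}
h(x)=\sum_{k=0}^\infty(r_k-r_{k+2})\frac{x^k}{k!},\qquad r_k\to0 .
\label{A}
\end{equation}
In one direction take $r_k=\sum_n h^{(k+2n)}(0)$; in the other, the two series telescope. This gives the bound. Invariance under $x\to-x$ and under integration is clear from the definition.

Write $\partial=\mathrm{d}/\mathrm{d}x$. An operator $\sum_jc_j\partial^j$ with $\sum_j|c_j|<\infty$ replaces $r_k$ by $\sum_jc_jr_{k+j}$, which again tends to zero. Such operators therefore preserve $\cA$, and by absolute convergence they compose as power series multiply. Translations $\mathrm{e}^{\tau\partial}$ are among them, so $\cC(h)=\RR$ by (\ref{D}). For $0<\tau<2\pi$, the Taylor series of $z/(\mathrm{e}^{\tau z}-1)$ has radius of convergence greater than 1. Applying the corresponding operator to a primitive of $h$ gives $u$. $\Box$

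Let $f$ belong to a quasi-analytic class on $I$. For $y\in I$ define
\begin{equation}
h_y(x)=f(2y-x)-f(x),\qquad x\in I\cap(2y-I).
\label{hy}
\end{equation}
At $x=y$ its even derivatives vanish and its odd derivatives are $-2f^{(2n+1)}(y)$. We claim that
\begin{equation}
y\in\cC(f)\quad\Longleftrightarrow\quad h_y\in\cA .
\label{refl}
\end{equation}
If $y\in\cC(f)$, the Taylor series of $h_y$ at $y$ defines a member of $\cA$, which equals $h_y$ by quasi-analyticity. The converse follows from Lemma 1.

Suppose that $\cC(f)$ contains two points $y_1<y_2$. The formula $f(x)=f(2y_2-x)-h_{y_2}(x)$ extends $f$, within its class, to the interval $I\cup(2y_2-I)$. The equivalence (\ref{refl}) applies to the extension too. Reflecting alternately in $y_1$ and $y_2$ extends $f$ to the whole line, so we may take $I=\RR$.

By Lemma 1,
\[
G=\{\tau\in\RR:\ f(\cdot+\tau)-f\in\cA\}
\]
is an additive group. The difference $h_y-h_{y_1}$ is the function $f(\cdot+\tau)-f$ with $\tau=2(y-y_1)$, evaluated at $2y_1-x$. Hence (\ref{refl}) gives
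\begin{equation}
\cC(f)=y_1+{\textstyle\frac12}G .
\end{equation}
If $G$ is cyclic, this is a progression.

Otherwise $G$ is dense, and we choose $\tau\in G\cap(0,2\pi)$. By Lemma 1, $f=u+p$ with $u\in\cA$ and $p$ of period $\tau$. For $\sigma\in G$, the periodic function $q=p(\cdot+\sigma)-p$ lies in $\cA$. Its derivatives are therefore uniformly bounded on a period, and its Fourier coefficients satisfy $|2\pi n/\tau|^k|\hat q_n|\le C$ for all $k$. Since $2\pi/\tau>1$,
\[
0=\hat q_n=(\mathrm{e}^{2\pi\mathrm{i}n\sigma/\tau}-1)\,\hat p_n\qquad(n\ne0).
\]
This holds for a dense set of $\sigma$, so $p$ is constant and $f\in\cA$. We have shown that either $\cC(f)$ is of one of the first three types in (i), or $f\in\cA$.

The four types are realized by the analytic functions
\[
\mathrm{e}^{2x},\qquad\frac{1}{1+(x-x_*)^2},\qquad
\frac{1}{2-\cos[\pi(x-x_*)/\ell]},\qquad 0 .
\]
For the second and third, $h_y$ can be entire only if the reflection $x\to2y-x$ preserves the set of complex poles. This means $y=x_*$ and $y\in x_*+\ell\ZZ$ respectively, and for these $y$ we have $h_y=0$. Adding a small multiple of one of these examples to a polynomial proves the density statement in case (i).

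\subsection{Necessity of the three conditions}
\label{nec}

Let $f\in C^\infty(I)$ and $E=\cC(f)$. The partial sums of (\ref{D}) are continuous, so Cauchy's criterion gives (a).

Let $U$ be the open set of points near which $f$ coincides with a member of $\cA$, and put $P_*=I\setminus U$. On each component of $U$, $f$ equals a single member of $\cA$. By continuity their derivatives also agree at the end points lying in $I$, so these points belong to $E$. Moreover, $P_*$ has no isolated point, because two entire functions with the same derivatives at a point are equal.

We show that $E\cap P_*$ is meagre in $P_*$. It is covered by the closed sets
\[
P_m=\{x\in P_*:\ |f^{(2n+1)}(x)|\le m\ \mbox{ for all }n\},\qquad m=1,2,\dots
\]
Suppose that some $E\cap P_m$ is dense in a non-empty portion $V\cap P_*$, where $V$ is an open interval. Then $V\cap P_*\subset P_m$. Choose $a<b$ in this portion with $b-a\le1$ and $(a,b)\cap P_*\ne\emptyset$.

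Let $(c,d)$ be a component of $(a,b)\setminus P_*$ and put $\mu_n=\max_{[c,d]}|f^{(2n+1)}|$. By Lemma 1, $\sup_n\mu_n$ is finite. The error formula for linear interpolation between $c$ and $d$ gives
\[
\mu_n\le m+\frac{(d-c)^2}{8}\,\mu_{n+1},
\]
so $\sup_n\mu_n\le 8m/7$. This bound does not depend on the component. Hence all odd derivatives are bounded by $2m$ on $[a,b]$. The mean value theorem then gives
\[
|f^{(2n+2)}|\le\frac{4m}{b-a}+2m(b-a)\quad\mbox{on }[a,b].
\]
By Taylor's formula, $f$ is analytic on $(a,b)$. This bounded interval contains infinitely many points of $E$, so the preceding subsection shows that $(a,b)\subset U$. This contradicts the choice of $a$ and $b$.

Thus $E\cap P_*$ is meagre in $P_*$. By Baire's theorem, $\Int E$ cannot meet $P_*$. Therefore $\Int E=U$ and $P=P_*$, which proves (b) and (c). It also proves that $f$ equals a member of $\cA$ on each component of $\Int E$.

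\subsection{Local corrections}

From now on $C^M$ is non-quasi-analytic. For a compact set $K$ we use the norm of Dales and Davie \cite{DD},
\begin{equation}
\|f\|_K=\sum_{n=0}^\infty\frac{1}{M_n}\max_K|f^{(n)}| ,
\end{equation}
and we write $\|f\|$ when the supremum is taken over $\RR$. Logarithmic convexity gives ${n\choose k}M_kM_{n-k}\le M_n$, so $\|uv\|_K\le\|u\|_K\|v\|_K$. Since $M_n\ge n!$, Cauchy's estimates give, for entire $h$,
\begin{equation}
\|h\|_K\le2\max\{|h(z)|:\ \mathrm{dist}(z,K)\le2\}.
\label{cauchy}
\end{equation}
For an open set $\Omega$, let $X(\Omega)$ be the space of smooth functions with $\|f\|_K<\infty$ for all compact $K\subset\Omega$. It is contained in $C^M(\Omega)$. A {\it correction} will mean a smooth function of compact support and finite norm. A series of corrections with summable norms converges uniformly with each of its derivatives, and its sum has finite norm. Put $e_N(x)=x^N/N!$.

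{\bf Lemma 2}: Let $K\subset O\subset\Omega$, with $K$ compact and $O$ open.

(i) There is a correction $\chi$, supported in $O$, that equals 1 near $K$. For every correction $\chi$ we have $\|\chi e_N\|\to0$ as $N\to\infty$.

(ii) If $f\in X(\Omega)$, there are corrections $v$ of arbitrarily small norm, supported in $O$, such that $f+v$ is a polynomial near $K$.

{\it Proof.} We use Theorem 1.3.5 of \cite{Hor}: for a positive, non-increasing, summable sequence $d_j$, there is a smooth $u$ with integral 1, supported in $[0,\sum_jd_j]$, such that $|u^{(n)}|\le2^n/(d_0\cdots d_n)$. Take $d_0=\delta$ and $d_j=\min(\delta,4M_{j-1}/M_j)$. Then $|u^{(n)}|\le C_\delta2^{-n}M_n$, and the support shrinks to a point as $\delta\to0$. Convolving $u$ with the indicator function of a small neighbourhood of $K$ gives $\chi$. The second assertion of (i) follows from (\ref{cauchy}).

For (ii), take $\chi$ as in (i) and let $S$ be its support. Take a second correction $\chi_1$, supported in $\Omega$ and equal to 1 near $S$. The convolutions of $\chi_1f$ with narrow Gaussians are entire. They converge to $\chi_1f$ in norm, by dominated convergence in the sum over $n$. By (\ref{cauchy}), each of them is the limit of its Taylor polynomials in $\|\cdot\|_S$. So there are polynomials $p$ with $\|p-f\|_S$ arbitrarily small, and we set $v=\chi(p-f)$. $\Box$

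We call a function {\it locally polynomial} on a set if it equals some polynomial near each point of that set.

\subsection{Sufficiency of the three conditions}
\label{suf}

Let $E$ satisfy (a)--(c), and let $f_0$ be any polynomial. We construct $f\in C^M(I)$ with $\cC(f)=E$, as close as desired to $f_0$ in $C^\infty(I)$. This proves sufficiency and density, for $C^\infty(I)$ as well. We may assume $E\ne I$. Then $P$ is non-empty, and by (b) it has no isolated points.

{\it Reduction.} We may also assume that every component of $\Int E$ has compact closure in $I$. Suppose that $(\inf I,b)$ is a component. Choose a point $a$ in it, to the left of the compact set on which approximation is wanted, and delete $(\inf I,a)$ from $E$. The new set still satisfies (a)--(c). By Section \ref{nec}, a function realizing it equals some $h\in\cA$ on $[a,b]$. Replacing that function by $h$ on $(\inf I,a)$ realizes $E$. The right end is treated in the same way.

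{\it Collapsing the intervals.} Take a non-atomic probability measure on $I$ with support $P$, and let $\kappa$ be its distribution function. Then $\kappa$ is a continuous non-decreasing map of $I$ onto $(0,1)$, and preimages of compact sets are compact. Its fibres are the closures of the components of $\Int E$ and the remaining single points. By (b), every fibre with more than one point lies in $E$.

By (c), $E\cap P$ is covered by increasing compact sets $K_k\subset P$ that are nowhere dense in $P$. Each $\kappa(K_k)$ is nowhere dense in $(0,1)$. For suppose that it contains an open interval $W$. Then $K_k$ contains every point of the portion $P\cap\kappa^{-1}(W)$ that is not an end point of a component of $\Int E$. There are only countably many end points, so the other points are dense in the portion. Hence $K_k$ contains the portion, which is impossible.

Put $L_0=\emptyset$ and $L_k=\kappa^{-1}(\kappa(K_k))$. These are increasing compact sets that cover $E$, and they have the following splitting property.
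\begin{itemize}
\item[(S)] If $A,B\subset L_k$ are compact and $\kappa(A)\cap\kappa(B)=\emptyset$, then $L_k$ is the union of two disjoint compact sets, one containing $A$ and the other $B$.
\end{itemize}
To see this, cut the nowhere dense set $\kappa(K_k)$ into finitely many disjoint compact pieces, each too short to meet both $\kappa(A)$ and $\kappa(B)$, and take preimages.

{\it Encoding the set $E$.} We next find compact sets $Q_k$, open sets $O_k\supset Q_k$, both unions of fibres of $\kappa$, and numbers $\eps_k>0$ such that
\begin{eqnarray}
\lim_{k\to\infty}\eps_k\mathbf{1}_{O_k}(x)&=&0\qquad(x\in E),\label{in}\\
\limsup_{k\to\infty}\eps_k\mathbf{1}_{Q_k}(x)&>&0\qquad(x\in I\setminus E).\label{out}
\end{eqnarray}
By (a), $E=\bigcap_m\bigcup_jF_{mj}$, with $F_{mj}$ compact and increasing in $j$. Put $W_{mj}=(0,1)\setminus\kappa(F_{mj})$. Since the non-trivial fibres lie in $E$, a point $x$ is outside $E$ exactly when, for some $m$, $\kappa(x)\in W_{mj}$ for all $j$.

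Let $\Delta_{mj}(x)$ be the distance from $\kappa(x)$ to $\RR\setminus W_{mj}$. To each triple $(m,j,l)$ of positive integers assign
\[
Q=\{2^{-l-1}\le\Delta_{mj}\le2^{-l}\},\quad
O=\{2^{-l-2}<\Delta_{mj}<2^{-l+1}\},\quad\eps=1/m,
\]
and enumerate the triples by a single index $k$. Fix $m$ and $j$. If $\kappa(x)\in W_{mj}$, then $x$ lies in at least one of the sets $Q$ and in at most three of the sets $O$. Otherwise it lies in none. A point of $E$ therefore lies in only finitely many sets $O$ for each $m$, which gives (\ref{in}). A point outside $E$ lies in infinitely many sets $Q$ with the same $m$, which gives (\ref{out}).

{\it The induction.} For odd $N\ge3$ put
\[
p_N=e_N-e_{N-2},\qquad\mbox{so that}\qquad p_N^{(N)}=1 .
\]
At the start of stage $k$ we have a function $f_{k-1}\in X(I)$ that is locally polynomial on $L_{k-1}$. We modify it in three steps, in the course of which odd orders $N_k<N_k'$ are selected. Each is taken larger than all orders selected before. By Lemma 2, every correction below can be given arbitrarily small norm; for multiples of $p_N$ this is done by taking $N$ large.

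Step 1. Let $V$ be the open set on which $f_{k-1}$ is locally polynomial. By (S), $L_k$ splits into compact sets $Y$ and $Y'$ with $L_{k-1}\subset Y\subset V$. Apply Lemma 2(ii) with $K=Y'$ and $O=I\setminus Y$. The correction vanishes near $L_{k-1}$ and makes the function locally polynomial on $L_k$.

Step 2. By (S), $L_k$ splits into compact sets $Z$ and $Z'$ with $L_k\cap Q_k\subset Z\subset O_k$. Take a correction $\chi$, supported in $I\setminus Z'$ and equal to 1 near $Z$. Add $\eps_k\chi p_{N_k}$, where $N_k$ exceeds the degrees of the finitely many polynomials that represent the current function near $Z$. The derivative of order $N_k$ now equals $\eps_k$ on an open neighbourhood $V_k$ of $Z$.

Step 3. The compact set $R=Q_k\setminus V_k$ is disjoint from $L_k$. By Lemma 2(ii), a correction supported in $I\setminus L_k$ makes the function a polynomial near $R$. Then add $\eps_k\chi'p_{N_k'}$, where $\chi'$ is supported in $I\setminus L_k$ and equals 1 near $R$, and $N_k'$ exceeds the degree of that polynomial. The derivative of order $N_k'$ now equals $\eps_k$ on $R$.

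The result $f_k$ is locally polynomial on $L_k$, so the induction continues.

Number all the added corrections consecutively. We require the $i$-th to have norm less than $2^{-i}\delta$, where $\delta>0$ is arbitrary. We also require its norm to be less than $2^{-i}\eps_k/(2M_N)$ for every order $N=N_k$ or $N_k'$ selected before it. At each step these are finitely many conditions. The limit $f$ lies in $X(I)$ and differs from $f_0$ by at most $\delta$ in norm. After an order $N_k$ or $N_k'$ has been selected, all later corrections together change the derivative of that order by less than $\eps_k/2$.

{\it Divergence outside $E$.} At each point of $Q_k$, at least one of $f^{(N_k)}$ and $f^{(N_k')}$ is at least $\eps_k/2$. If $x\notin E$, then (\ref{out}) shows that the terms of (\ref{D}) do not tend to zero.

{\it Convergence on $E$.} Let $x\in E$ and choose $j$ with $x\in L_j$. Near $x$, the function $f_j$ is a polynomial. For $k>j$, the corrections of Steps 1 and 3 vanish near $x$. The correction of Step 2 equals $\theta_kp_{N_k}$ near $x$, with a constant $0\le\theta_k\le\eps_k\mathbf{1}_{O_k}(x)$. By (\ref{in}), $\theta_k\to0$. Hence $f$ has the same derivatives at $x$ as a polynomial plus
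\[
h=\sum_{k>j}\theta_k\,(e_{N_k}-e_{N_k-2}).
\]
This $h$ has the form (\ref{A}), with $r_{N_k}=\theta_k$ and all other $r_n$ zero. So $h\in\cA$, and $x\in\cC(f)$ by Lemma 1. Theorem 1 is proved. $\Box$

\section{Link to the dispersion integral}

When the series converges on an interval, its sum is the dispersion integral of the entire extension of $f$ \cite{KF84,KF01}. When it converges only almost everywhere, the sum is subject to no constraint except measurability.

{\bf Theorem 2}: Let $f_0$ be real, with $\int_\RR|f_0|\,\mathrm{e}^{-|x|}\,\mathrm{d}x<\infty$, and smooth on an open set $\Omega$. Let $\phi$ be a finite real measurable function and $\eta$ a positive continuous function on $\Omega$. Fix $\delta>0$ and an integer $q\ge1$. Then there is $v\in C^\infty(\RR)$, vanishing outside $\Omega$, with
\[
|v|\le\eta\ \mbox{ on }\Omega,\qquad\sup_\RR|v^{(n)}|\le\delta\quad(0\le n\le q),
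\]
such that the tangent series of $f=f_0+v$ converges absolutely and
\begin{equation}
T[f](x)=H[f](x)+\phi(x)
\label{ae}
\end{equation}
for almost every $x\in\Omega$.

{\it Proof.} We need three elementary facts. Since $\int_0^\infty t\,\mathrm{d}t/\sinh t=\pi^2/4$,
\begin{equation}
|H[v]|\le\frac{\pi}{2}\sup|v'| .
\label{Hb}
\end{equation}
For odd $N$ we have
\begin{equation}
\sum_{n\ge1}|e_N^{(2n-1)}(x)|\le\cosh x .
\label{abs}
\end{equation}
Finally, since $a_n\to4/\pi$,
\begin{equation}
T[e_N](x)=\sum_{j=0}^{(N-1)/2}a_{(N+1)/2-j}\,\frac{x^{2j}}{(2j)!}
\ \longrightarrow\ \frac{4}{\pi}\cosh x
\label{lim}
\end{equation}
uniformly on compact sets, as $N\to\infty$ through odd values.

Choose a non-quasi-analytic sequence $M$ with $f_0\in X(\Omega)$. It suffices to let $M_n/n!$ grow so fast that $M_n\ge(n!)^2$ and, for $n\ge1$, $M_n\ge2^n|f_0^{(n)}|$ on the $n$-th set of a compact exhaustion of $\Omega$.

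By Lusin's continuity theorem, there are increasing compact sets $L_k\subset\Omega\setminus\mathbb{Q}$, $k\geq 1$, whose union has full measure in $\Omega$ and on each of which the restriction of $H[f_0]+\phi$ is continuous. These sets are nowhere dense, so they have property (S) with $\kappa$ the identity. Put $L_0=\emptyset$.

By adding corrections supported in $\Omega$, we construct functions $f_k$ that are locally polynomial on $L_k$ and satisfy
\begin{equation}
|\rho_k|\le2^{-k}\ \mbox{ on }L_k,\qquad\rho_k=H[f_k]+\phi-T[f_k].
\label{res}
\end{equation}
Given $f_{k-1}$, carry out Step 1 of Section \ref{suf}, with $\Omega$ in place of $I$. This gives a function $\tilde f$ that is locally polynomial on $L_k$ and equal to $f_{k-1}$ near $L_{k-1}$. Its residual $\tilde\rho=H[\tilde f]+\phi-T[\tilde f]$ is continuous on $L_k$. By (\ref{Hb}), a small enough correction ensures that $|\tilde\rho|\le3\cdot2^{-k}$ on $L_{k-1}$.

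Cut $L_k$ into finitely many disjoint compact pieces of small diameter. Combining the functions $\chi$ of Lemma 2(i) for these pieces, we obtain a correction $\lambda$ that is locally constant near $L_k$ and satisfies
\[
\left|\frac{4}{\pi}\lambda(x)\cosh x-\tilde\rho(x)\right|\le2^{-k-1}\quad\mbox{on }L_k .
\]
Put $f_k=\tilde f+\lambda e_N$ with $N$ odd. On $L_k$,
\[
\rho_k=\tilde\rho-\lambda\,T[e_N]+H[\lambda e_N].
\]
By (\ref{Hb}), (\ref{lim}) and Lemma 2(i), condition (\ref{res}) holds for large $N$. On $L_{k-1}$ we also get, from (\ref{abs}),
\begin{equation}
\sum_{n\ge1}|(f_k-f_{k-1})^{(2n-1)}(x)|\le|\lambda(x)|\cosh x\le3\cdot2^{-k}.
\label{dom}
\end{equation}

The support of each correction can be confined to a compact subset of $\Omega$ before its size is chosen. We may therefore require the $i$-th correction to have norm below $2^{-i}\delta/M_q$ and modulus below $2^{-i}\eta$. Their sum $v$ then has the stated bounds, and $H[f_k]\to H[f]$ on $\Omega$ by (\ref{Hb}).

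Let $x\in L_j$. The series $T[f_j](x)$ is a finite sum, and (\ref{dom}) holds for all $k>j$. The double series over $k$ and $n$ thus converges absolutely, and $T[f](x)=\lim_kT[f_k](x)$. Letting $k\to\infty$ in (\ref{res}) gives (\ref{ae}). $\Box$

\section{Consequences for practical applications}

The results lead to opposite conclusions under the two usual descriptions of an imaginary part. Suppose first that it is analytic between successive thresholds.

{\bf Corollary 3}: Let $f$ be real-analytic on $(a,b)$, with $a$ finite. Assume that it has no analytic continuation through $a$, nor through $b$ if $b$ is finite. If $b$ is finite, (\ref{T}) diverges at every point of $(a,b)$ except possibly $(a+b)/2$. If $b=\infty$, it diverges at every point.

{\it Proof.} If $y\in\cC(f)$ and $y<(a+b)/2$, then by (\ref{refl}) the formula $f(x)=f(2y-x)-h_y(x)$ continues $f$ through $a$. The case $y>(a+b)/2$ is symmetric. $\Box$

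Between two thresholds $s_1$ and $s_2$, the only possible energy of convergence is thus $s=\sqrt{s_1s_2}$. The example $f=\sqrt{(x-a)(b-x)}$ shows that convergence there can occur.

Suppose next that the imaginary part $f_0$ is only known to be smooth between thresholds, and to within some accuracy. Take for $\Omega$ the part of the physical region where $f_0$ is smooth and positive, and choose $\eta\le f_0/2$. The function $f$ of Theorem 2 then has the same threshold singularities as $f_0$. It remains positive, and it obeys a bound of Froissart--Martin form if $f_0$ does. The amplitude defined by (\ref{DR}) is analytic and crossing-even, and by (\ref{Hb}) its value of $\mathrm{Re}\,F/s$ changes by at most $\pi\delta/2$. We do not claim that these amplitudes satisfy full unitarity.

With $\phi=0$, the derivative relation is exact for this amplitude at almost every energy in $\Omega$. With any other $\phi$, the series also converges almost everywhere, but it misses the real part by exactly $\phi$. This instability differs from the one found in \cite{BD}, which comes from low-energy contributions: here $\Omega$ may be chosen to lie at arbitrarily high energies.

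The classification also applies to the crossing-odd amplitude. The derivative part of its cotangent operator is proportional to $\sum_{n\ge1}\zeta(2n)4^{-n}f^{(2n-1)}(x)$. By Abel's test, this converges exactly when (\ref{D}) converges for the function $y\mapsto f(y/2)$ at $y=2x$. The possible convergence sets are therefore the same.

\section{Conclusions}

1. The convergence sets of the tangent series are completely determined, for $C^\infty$ and for the Denjoy--Carleman classes defined above. The answer depends only on whether the class is quasi-analytic.

2. For an analytic imaginary part, convergence at three energies with incommensurate logarithmic spacings already forces an entire function of $\ln s$. Between two thresholds, the series converges at no more than one energy.

3. For a smooth imaginary part, the theorem of Vrko\v{c} survives the removal of a set of energies exactly when that set contains no Cantor set.

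4. Amplitudes that obey the derivative relation at almost every energy lie arbitrarily close to any amplitude with a positive, piecewise smooth imaginary part. So do amplitudes whose series converges almost everywhere to any prescribed wrong answer. Convergence at almost every energy therefore does not justify the relation.

\end{document}
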